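# A short proof of the classification of isolated boundary singularities for $-\Delta u=u^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bidaut-Véron, Ponce and Véron classified the isolated boundary singularities of nonnegative solutions of $-\Delta u=u^q$ for $\frac{N+1}{N-1}\le q<\frac{N+2}{N-2}$. We give a short proof for every dimension, smooth domain and smooth nonnegative boundary datum. It includes the universal bound, the uniqueness of the singular profile and the logarithmic endpoint. The only nonlinear result we quote is the classical Liouville theorem, which the original proof also uses.

## 1. Introduction

Let $N\ge2$ and $q>1$. Let $\Omega\subset\mathbb R^N$ be a smooth open set with $0\in\partial\Omega$ and inner normal $e_N$ at $0$, and let $0\le\zeta\in C^\infty(\partial\Omega)$. Throughout, $u\in C^2(\Omega)\cap C(\overline\Omega\setminus\{0\})$ satisfies
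$$-\Delta u=u^q,\quad u\ge0\quad\text{in }\Omega,\qquad u=\zeta\quad\text{on }\partial\Omega\setminus\{0\}.\tag{1}$$
Put
$$m=\frac2{q-1},\qquad \ell=m(m+2-N),\qquad q_1=\frac{N+1}{N-1},\quad q_2=\frac{N+2}{N-2},\quad q_3=\frac{N+1}{N-3},$$
with $q_2=\infty$ if $N=2$ and $q_3=\infty$ if $N\le3$. Let $S_+=\{\sigma\in S^{N-1}:\sigma_N>0\}$, and let $\Delta'$ be the Laplacian of the sphere. The function $|x|^{-m}v(x/|x|)\ge 0$ solves (1) in the upper half-space, with $\zeta=0$, exactly when
$$-\Delta'v=\ell v+v^q\quad\text{in }S_+,\qquad v=0\quad\text{on }\partial S_+.\tag{2}$$

**Theorem** (Bidaut-Véron, Ponce and Véron [3]).

**(A)** *Problem (2) has a positive solution if and only if $q_1<q<q_3$. This solution $\omega$ is unique. We extend it by zero to $S^{N-1}$.*

**(B)** *If $1<q<q_2$ and $R>0$, then $u(x)\le C|x|^{-m}$ in $\Omega\cap B_R$, with $C$ independent of $u$. In particular, the bound holds in all of $\Omega$ if $\Omega$ is bounded.*

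**(C)** *If $q_1<q<q_2$, then either $u$ extends continuously to $0$, or*
$$|x|^m u(x)-\omega(x/|x|)\to0\qquad\text{as }x\to0\text{ in }\Omega.$$
*The same holds for $q_2<q<q_3$ if $|x|^mu$ is bounded near $0$.*

**(D)** *If $q=q_1$, then either $u$ extends continuously to $0$, or, as $x\to0$ in $\Omega$,*
$$|x|^{N-1}\Big(\log\frac1{|x|}\Big)^{\frac{N-1}2}u(x)-\kappa\frac{x_N}{|x|}\to0,\qquad 
\kappa=\left(\frac{N(N-1)\int_{S_+}\sigma_N^2}{2\int_{S_+}\sigma_N^{q+1}}\right)^{\frac{N-1}2}.$$

Part (C) contains the main result, Theorem 1.2 of [3]. Parts (A), (B) and (D) are Theorems 1.1, 1.5 and 1.3 there.

### Previous work

The proof in [3] is the only full proof of the classification that I know. Its uniqueness step follows Kwong and Li [9]. Shioji and Watanabe [12, 13] later gave a more efficient general method for uniqueness of radial solutions. The shortest existing route known to me is therefore [3] with its uniqueness step replaced by their method.

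Singular solutions were constructed by del Pino, Musso and Pacard [5] for $q$ near $q_1$. Ao, Katayama and Wei [1] and Song and Zou [14] extended this, and [14] covers all of $[q_1,q_2)$. Wang and Xiong [15] showed that (C) fails at $q=q_2$. Both [14] and [15] take the uniqueness of $\omega$ from Bidaut-Véron, Ponce and Véron.

### What is new

The contribution is the proof. In [3] the boundary is flattened and (1) becomes an equation on a cylinder with six error terms, which are carried through the remaining arguments. We work with (1) itself.

| Step | In [3] | Here |
|---|---|---|
| Homogeneity of limits | Energy estimates for the perturbed cylinder equation | One divergence identity in $\Omega$ (§3) |
| Removability | Two theorems, each proved by a differential inequality and an iteration | One barrier, used once, for both (C) and (D) (§4) |
| Uniqueness of $\omega$ | A shooting lemma and separate proofs for $N=2$, $N=3$, $N\ge4$ | One comparison for all $N$ (§5) |
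| The case $q=q_1$ | Spectral splitting, a logarithmic upper bound and second-order ODE asymptotics | One blow-up and a first-order equation for a flux (§7) |

The comparison in §5 is Shioji and Watanabe's idea, carried out directly without their general theorems. The other three rows also simplify the combination of [3] with [12, 13]. The proof of (B) is the standard one and is included for completeness.

### Tools

Besides the maximum principle, Sobolev embeddings and basic facts on eigenfunctions, we use the following two results.

**Liouville theorem** ([6, 7]; see also [4]). *Let $1<q<q_2$. A bounded nonnegative classical solution of $-\Delta U=U^q$ in $\mathbb R^N$, or in a half-space with zero boundary values, is identically zero.*

**Linear compactness.** Let $x_k\in\overline\Omega$ be bounded and let $r_k\to0$. Along a subsequence, the domains $D_k=(\Omega-x_k)/r_k$ converge locally smoothly to $\mathbb R^N$ or to a half-space. Let $U_k$ be functions on $D_k$. Suppose that $U_k$, $\Delta U_k$ and the $C^2$ norms of the boundary values are uniformly bounded on compact subsets of an open set $O$. Then the $U_k$ are locally bounded in $C^{1,1/2}$ on $O\cap\overline{D_k}$, by the local $W^{2,p}$ estimates [8, Theorems 9.11 and 9.13]. Hence a subsequence converges, together with its gradient, locally uniformly in $O$ and up to the boundary.

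All limits of rescaled functions are meant in this sense, with $O=\mathbb R^N$ in §2 and $O=\mathbb R^N\setminus\{0\}$ afterwards.

## 2. The upper bound: proof of (B)

We use the blow-up method of [7], with a standard point selection in place of the doubling lemma of [11].

Suppose that there are solutions $u_k$ and points $y_k\in\Omega\cap B_R$ with $|y_k|^mu_k(y_k)\to\infty$. Put $\rho_k=|y_k|/2$, and let $x_k$ maximize
$$(\rho_k-|x-y_k|)^m\,u_k(x)\qquad\text{on }\overline\Omega\cap\overline B_{\rho_k}(y_k).$$
Set $d_k=\rho_k-|x_k-y_k|$ and $r_k=u_k(x_k)^{-1/m}$. Then $(d_k/r_k)^m\ge\rho_k^mu_k(y_k)\to\infty$, so $r_k\to0$.

The functions $U_k(y)=r_k^mu_k(x_k+r_ky)$ satisfy $-\Delta U_k=U_k^q$ and $U_k(0)=1$. By maximality, $U_k\le2^m$ for $|y|\le d_k/(2r_k)$. Their boundary values tend to zero locally in $C^2$. A subsequential limit contradicts the Liouville theorem. ∎

## 3. Blow-up limits are homogeneous

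Write $u_r(x)=r^mu(rx)$ for $x\in\Omega/r$.

**Lemma 1.** *Let $q\ne q_2$, and suppose that $|x|^mu$ is bounded near $0$. Every sequence $r\to0$ has a subsequence along which $u_r\to|x|^{-m}v(x/|x|)$, where $v$ is zero or a positive solution of (2).*

*Proof.* Linear compactness applies to $u_r$. It gives subsequential limits $U\ge0$, which solve (1) in the upper half-space with $\zeta=0$. It also gives
$$|\nabla u(x)|\le C|x|^{-m-1}\quad\text{near }0.\tag{3}$$

We use a Pohozaev-type identity. It is a pointwise form of the energy identity in [3], in the spirit of Pacard's monotonicity formula [10]. Set
$$Z=x\cdot\nabla u+mu,\qquad L=\frac{|\nabla u|^2}2-\frac{u^{q+1}}{q+1},\qquad\gamma=2m+2-N.$$
Note that $\gamma\ne0$ because $q\ne q_2$. Since $m(q+1)=2m+2$, the equation gives $\operatorname{div}(Z\nabla u)=x\cdot\nabla L+(2m+2)L$. Consequently
$$\operatorname{div}\big(|x|^\gamma(Z\nabla u-Lx)\big)=\gamma|x|^{\gamma-2}(Z^2-muZ).$$
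Also $\operatorname{div}(|x|^{\gamma-2}u^2x)=2|x|^{\gamma-2}uZ$. Therefore
$$\operatorname{div}F=\gamma|x|^{2m-N}Z^2,\qquad F=|x|^\gamma\Big(Z\nabla u-Lx+\frac{\gamma m}2\frac{u^2}{|x|^2}\,x\Big).\tag{4}$$

By (3), $|F|\le C|x|^{1-N}$. So the flux of $F$ through $\Omega\cap\partial B_r$ is bounded as $r\to0$.

On $\partial\Omega$, with unit normal $\nu$, we have $x\cdot\nu=O(|x|^2)$. Moreover $u=\zeta$ and its tangential gradient are bounded near $0$. Hence $|Z|\le C(1+|x|^{1-m})$ there, and
$$|F\cdot\nu|\le C|x|^{1-N}\big(|x|^m+|x|\big).$$
This is integrable on $\partial\Omega$ near $0$. Fix a small $\delta$, integrate (4) over $\Omega\cap\{r<|x|<\delta\}$, and let $r\to0$. We obtain
$$\int_{\Omega\cap B_\delta}|x|^{2m-N}Z^2<\infty.$$
For each $T>1$, scaling now gives
$$\int_{(\Omega/r)\cap B_T}|x|^{2m-N}(x\cdot\nabla u_r+mu_r)^2=\int_{\Omega\cap B_{Tr}}|x|^{2m-N}Z^2\longrightarrow0.$$
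Thus $x\cdot\nabla U+mU=0$, that is, $U=|x|^{-m}v(x/|x|)$. By the strong maximum principle, $v$ is zero or positive. ∎

## 4. Removability

Put $M(r)=\max\{u(x):x\in\overline\Omega,\ |x|=r\}$.

**Lemma 2.** *Suppose that $|x|^mu(x)\to0$ as $x\to0$, and that $\liminf_{r\to0}r^aM(r)<\infty$ for some $a<N-1$. Then $u(x)\to\zeta(0)$ as $x\to0$.*

This is a Phragmén–Lindelöf argument. Barriers made of two powers are familiar for interior singularities; see, for example, [16, Lemma 2.2]. Here we place them on a cone slightly wider than the half-space, which absorbs both the curvature of $\partial\Omega$ and the datum $\zeta$.

*Proof.* After increasing $a$, we may assume that $b:=a+2-N\in(0,1)$ and that $r_k^aM(r_k)\to0$ for some sequence $r_k\to0$.

The first Dirichlet eigenvalue of a spherical cap depends continuously on its radius. For $S_+$ it equals $N-1>ab$. So some open cap containing $\overline{S_+}$ has first eigenvalue $ab+\eta$ with $\eta>0$. Let $\psi$ be its positive eigenfunction. Since $x_N\ge-C|x|^2$ in $\overline\Omega$ near $0$, we can normalize $\psi$ and choose $\delta>0$ so that $\psi(x/|x|)\ge1$ for $x\in\overline\Omega$ with $0<|x|\le\delta$.

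The roots of $\mu(\mu+N-2)=ab$ are $b$ and $-a$. Hence, for all $A,\varepsilon>0$,
$$h=\big(A|x|^b+\varepsilon|x|^{-a}\big)\psi(x/|x|)\qquad\text{satisfies}\qquad-\Delta h=\eta|x|^{-2}h.$$

Let $f=u-\zeta(0)$. Then $|\Delta f|\le2^q(|f|^q+\zeta(0)^q)$, and $|x|^2|f|^{q-1}\to0$ as $x\to0$. After decreasing $\delta$, at every point of $\Omega\cap B_\delta$ where $|f|\ge|x|^b$ we have
$$\frac{|x|^2|\Delta f|}{|f|}\le2^q\big(|x|^2|f|^{q-1}+\zeta(0)^q|x|^{2-b}\big)<\eta.\tag{5}$$

Since $\zeta$ is smooth and $b<1$, we can fix $A\ge1$ with $|f|\le A|x|^b$ on $\partial(\Omega\cap B_\delta)\setminus\{0\}$. Given $\varepsilon>0$, for large $k$ we then have $|f|\le h$ on the whole boundary of $\Omega\cap\{r_k<|x|<\delta\}$.

Suppose that the maximum $\tau$ of $|f|/h$ on this region exceeds $1$. At a maximum point, $\tau h$ touches $|f|$ from above, so
$$-\Delta|f|\ge-\tau\Delta h=\eta|x|^{-2}|f|.$$
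Also $|f|>h\ge|x|^b$ at that point, which contradicts (5). Hence $|f|\le h$. Letting $k\to\infty$ and then $\varepsilon\to0$ gives $|u-\zeta(0)|\le C|x|^b$. ∎

## 5. The profile: proof of (A)

Solutions of (2) belong to $C^2(\overline{S_+})$ by elliptic regularity.

**Step 1. Existence, and nonexistence for $q\le q_1$.** Since $N-1-\ell=(N-1-m)(m+1)$, we have $\ell<N-1$ exactly when $q>q_1$. Testing (2) with the first eigenfunction $\sigma_N$ gives
$$(N-1-\ell)\int_{S_+} v\sigma_N=\int_{S_+} v^q\sigma_N.$$
So a positive solution requires $q>q_1$.

If $q_1<q<q_3$, the form $\int(|\nabla v|^2-\ell v^2)$ is coercive on $H_0^1(S_+)$, and this space embeds compactly in $L^{q+1}$. The form therefore has a nonnegative minimizer subject to $\|v\|_{q+1}=1$. A multiple of the minimizer is a positive solution.

**Step 2. Every positive solution $v$ depends only on $\sigma_N$.** We rotate a plane, following the method of Berestycki and Nirenberg [2]. Fix a unit vector $e\perp e_N$, and let $\varphi\in(0,\pi)$ be the polar angle of $(\sigma\cdot e,\sigma_N)$. For $0<\lambda\le\pi/2$, let $R_\lambda$ be the reflection $\varphi\mapsto2\lambda-\varphi$, and put
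$$z_\lambda=v\circ R_\lambda-v\qquad\text{on }\Sigma_\lambda=\{\sigma\in S_+:\varphi<\lambda\}.$$
Then $-\Delta'z_\lambda=c_\lambda z_\lambda$ with $c_\lambda$ uniformly bounded. On $\partial\Sigma_\lambda$ we have $z_\lambda\ge0$, and $z_\lambda\not\equiv0$ there if $\lambda<\pi/2$.

Test with the negative part $z_\lambda^-$. The Hölder and Sobolev inequalities give, for a fixed $p>2$ close to $2$,
$$\int|\nabla z_\lambda^-|^2\le C\int(z_\lambda^-)^2\le C\,|\{z_\lambda<0\}|^{1-2/p}\int|\nabla z_\lambda^-|^2.$$
So $z_\lambda\ge0$ whenever $\{z_\lambda<0\}$ has small enough measure.

The set of $\lambda\in(0,\pi/2)$ with $z_\lambda\ge0$ thus contains all small $\lambda$, and it is relatively closed. It is also open. Indeed, for such $\lambda$ the strong maximum principle gives $z_\lambda>0$ in $\Sigma_\lambda$, so $|\{z_\mu<0\}|\to0$ as $\mu\to\lambda$. Hence $z_{\pi/2}\ge0$. Replacing $e$ by $-e$ gives $z_{\pi/2}=0$. As $e$ was arbitrary, the claim follows.

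Write $\sigma_N=\cos\theta$, $s=\sin\theta$ and $n=N-2$. Then
$$v''+n\cot\theta\,v'+\ell v+v^q=0\ \text{ on }(0,\tfrac\pi2),\qquad v'(0)=v(\tfrac\pi2)=0.\tag{6}$$
Uniqueness for the Cauchy problem gives $v'(\pi/2)\ne0$. Moreover $v(0)$ determines $v$, by Gronwall's inequality applied to $v'=-s^{-n}\int_0^\theta s^n(\ell v+v^q)$.

**Step 3. A positive energy.** Let $q<q_3$. We use the energy of Kwong and Li [9], as in [3]. Put
$$\alpha=\frac{2n}{q+3},\qquad\beta=(q-1)\alpha=2n-4\alpha,\qquad w=s^\alpha v.$$
The condition $q<q_3$ gives $0\le\beta<2$. Substitution in (6) yields
$$s^\beta w''+\tfrac12(s^\beta)'w'+Gw+w^q=0,\qquad G=As^\beta+Bs^{\beta-2},$$
where $A=\ell+\alpha(n-\alpha)$ and $B=\alpha(\alpha+1-n)$. Hence
$$E=\tfrac12s^\beta w'^2+\tfrac12Gw^2+\frac{w^{q+1}}{q+1}\qquad\text{satisfies}\qquad E'=\tfrac12G'w^2,\quad E(\tfrac\pi2)>0.$$
We claim that $E>0$ on $(0,\pi/2)$.

- If $B\ge0$ and $A\ge0$, then $G\ge0$ and the claim is clear.
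- If $B\ge0$ and $A<0$, then $G'\le0$, so $E\ge E(\pi/2)>0$.
- If $B<0$, then $n-1-\alpha>0$, so $E=O(s^{2(n-1-\alpha)})\to0$ as $\theta\to0$. The function $G'=s^{\beta-3}\cos\theta\,(A\beta s^2+B(\beta-2))$ is positive near $0$ and changes sign at most once. So $E$ increases from $0$, and then possibly decreases to $E(\pi/2)>0$.

**Step 4. Uniqueness.** We use the comparison function of Shioji and Watanabe [12]. Suppose that $v$ and $\tilde v$ are distinct positive solutions, labelled so that $h=\tilde v/v$ has $h(0)>1$. By l'Hôpital's rule, $h$ extends continuously to $\pi/2$ with value $\tilde v'(\pi/2)/v'(\pi/2)$. From (6),
$$(s^nv^2h')'=s^nv^{q+1}(h-h^q).\tag{7}$$
So $h'<0$ on a maximal interval $(0,\theta_*)$, with $0<\theta_*\le\pi/2$. Define $\tilde w=hw$ and $\tilde E$ from $\tilde v$ as in Step 3, and set
$$X=\tilde E-h^2E=\tfrac12s^\beta(\tilde w'-hw')(\tilde w'+hw')+\frac{w^{q+1}}{q+1}\big(h^{q+1}-h^2\big).\tag{8}$$

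As $\theta\to0$, we have $\tilde w'-hw'=h'w=O(s)$ and $\tilde w'+hw'=o(1/s)$. Since $h(0)>1$, it follows that $X(0+)\ge0$. Since $\tilde E'=h^2E'$,
$$X'=-2hh'E>0\quad\text{on }(0,\theta_*).$$
Therefore $X(\theta_*)>0$.

If $\theta_*=\pi/2$, then $w=0$ and $\tilde w'=hw'$ at $\theta_*$, so $X(\theta_*)=0$. If $\theta_*<\pi/2$, then $h'(\theta_*)=0$ and the left side of (7) is nonnegative at $\theta_*$. Thus $h(\theta_*)\le1$, and (8) gives $X(\theta_*)\le0$. Both cases are contradictions.

**Step 5. Nonexistence for $q\ge q_3$.** This step is not needed for (B), (C) or (D). It is a radial form of the Pohozaev identity in [3]. Here $n\ge2$. Put $c=\frac{n+1}{q+1}$ and
$$H=s^{n+1}\Big(\frac{v'^2}2+(\ell+c)\frac{v^2}2+\frac{v^{q+1}}{q+1}\Big)+c\,s^n\cos\theta\;vv'.$$
Using (6) and $(q-1)\ell=2(m-n)$, we find
$$H'=\tfrac12s^n\cos\theta\,\big[(2c+1-n)\,v'^2+c\,(2m+1-n)\,v^2\big].$$
Both coefficients are nonpositive when $q\ge q_3=\frac{n+3}{n-1}$. This contradicts $H(0)=0<H(\pi/2)$. ∎

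## 6. Proof of (C)

The function $|x|^mu$ is bounded near $0$, by (B) or by hypothesis. By Lemma 1 and (A), every limit of $u_r$ is either $0$ or $|x|^{-m}\omega(x/|x|)$.

As $r\to0$, the limit points of the bounded continuous function $r\mapsto u_r(e_N)$ form an interval. This interval lies in $\{0,\omega(e_N)\}$, so it is a single point. Hence the whole family $u_r$ converges to one of the two candidates.

Restricting to $|x|=1$, we get either $|x|^mu(x)-\omega(x/|x|)\to0$ or $|x|^mu(x)\to0$. In the second case Lemma 2 applies with $a=m<N-1$, and $u$ extends continuously. ∎

## 7. The endpoint: proof of (D)

Now $m=N-1$. Put $V(r)=r^{N-1}M(r)$. By (B), Lemma 1 and (A), $V(r)\to0$ as $r\to0$. Suppose that $u$ does not extend continuously. Then Lemma 2 gives
$$V(r)/r^\varepsilon\to\infty\quad\text{as }r\to0,\ \text{ for every }\varepsilon>0.\tag{9}$$

**Step 1. The shape.** We show that
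$$U_r(x):=\frac{u(rx)}{M(r)}\longrightarrow K(x):=\frac{x_N}{|x|^N}\qquad\text{as }r\to0.\tag{10}$$
We first select a good radius by a penalized maximum, as with Pólya peaks or Ekeland's principle.

Fix a small $\delta$, so that $V$ is continuous and bounded on $(0,\delta]$. Write $d(r,\rho)=|\log(r/\rho)|$. For small $r$, let $t=t(r)\in(0,\delta]$ maximize $V(t)e^{-d(t,r)/2}$. Then $V(r)\le C(r/t)^{1/2}$, so $t\to0$ as $r\to0$ by (9). Maximality also gives
$$\frac{V(\rho)}{V(t)}\le e^{(d(\rho,r)-d(t,r))/2}\le e^{d(\rho,t)/2}\qquad(0<\rho\le\delta).\tag{11}$$
Therefore
$$0\le U_t(x)\le|x|^{1-N}\max\big(|x|^{1/2},|x|^{-1/2}\big)\qquad(0<|x|\le\delta/t).\tag{12}$$

We have $-\Delta U_t=V(t)^{q-1}U_t^q\to0$ locally uniformly. The boundary values of $U_t$ tend to zero, since $M(t)\to\infty$ by (9). By linear compactness, $U_t$ has subsequential limits. Each limit $U$ is harmonic in the half-space, vanishes on its boundary away from $0$, and has maximum $1$ on $S_+$.

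Extend $U$ oddly to $\mathbb R^N\setminus\{0\}$ and expand it in spherical harmonics. Only degrees $k\ge1$ occur, with radial factors $|x|^k$ and $|x|^{2-N-k}$. The bound (12) excludes all of these except $|x|^{1-N}$. By oddness and the normalization, $U=K$. Thus $U_t\to K$ as $r\to0$.

In particular, $V(\rho)/V(t)\to1$ uniformly for $d(\rho,t)\le1$. Choose $\rho$ between $t$ and $r$ with $d(\rho,t)=\min\{1,d(r,t)\}$. The first inequality in (11) then reads $V(\rho)/V(t)\le e^{-d(\rho,t)/2}$, which forces $d(r,t)\to0$. Hence $r/t\to1$ and $M(r)/M(t)\to1$, and (10) follows.

**Step 2. The size.** The field $Y=u\,e_N-x_N\nabla u$ satisfies $\operatorname{div}Y=x_Nu^q$. Let $\Phi(r)$ be its outward flux through $\Omega\cap\partial B_r$, and put
$$I=N\int_{S_+}\sigma_N^2,\qquad J=\int_{S_+}\sigma_N^{q+1}.$$
By (10), which includes convergence of gradients,
$$\Phi(r)=(I+o(1))V(r),\qquad r\int_{\Omega\cap\partial B_r}x_Nu^q=(J+o(1))V(r)^q.$$

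On $\partial\Omega$ we have $x_N=O(|x|^2)$, so $|Y|\le C|x|^{2-N}$ by (3). The flux of $Y$ through $\partial\Omega\cap\{\rho<|x|<r\}$ is therefore $O(r-\rho)$. By the divergence theorem, $\Phi$ is locally Lipschitz, and for almost every small $r$,
$$r\Phi'(r)=(J+o(1))V(r)^q+O(r)=\big(JI^{-q}+o(1)\big)\Phi(r)^q.$$
The last equality uses $r=o(V(r)^q)$, which follows from (9). Integrating,
$$\Phi(r)^{1-q}\sim(q-1)JI^{-q}\log\frac1r.$$
Since $q-1=2/(N-1)$ and $\Phi\sim IV$, this says that
$$V(r)\sim\Big(\frac{(N-1)I}{2J\log(1/r)}\Big)^{\frac{N-1}2}=\kappa\Big(\log\frac1r\Big)^{-\frac{N-1}2}.$$
Finally, (10) on the unit sphere gives $|x|^{N-1}u(x)=V(|x|)\big(x_N/|x|+o(1)\big)$. This proves (D). ∎
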